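\documentclass[smallextended,envcountsect]{svjour3}
\smartqed
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\e}{\mathbb{E}\,}
\newcommand{\p}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\var}{{\rm Var}\,}
\newcommand{\Bin}{{\rm Bin}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\fl}{\lfloor x\rfloor}
\newcommand{\ce}{\lceil x\rceil}

\begin{document}

\title{Hoeffding's extremal problem: exact tail bounds at real thresholds, and two-point extremal laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hoeffding's extremal problem}
\institute{}
\maketitle

\begin{abstract}
Let $S$ be the sum of $n$ independent copies of a random variable with values in $[0,1]$ and mean $p$. We determine exactly the largest possible value of $\p(S\ge x)$, and all laws attaining it, for every real $x$ with $K\le x-np\le np(1-p)/K$, where $K$ is an absolute constant. The answer is the larger of two explicit binomial tail probabilities. Every extremal law has two atoms, and is not the Bernoulli law unless $x$ is an integer. This solves a problem of Hoeffding, and confirms a conjecture of Meester, throughout the central limit and moderate deviation ranges and an initial part of the large deviation range. The lower tail is treated as well.

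For infinitely divisible distributions with jumps in $[0,1]$, we obtain in the corresponding range the exact form of the Gamma function bound of Arratia and Baxendale. The extremal distribution is either a shifted or a contracted Poisson distribution.
\end{abstract}

\section{Introduction and Main Results}\label{sect intro}

Let $X_1,\dots,X_n$ be independent copies of a random variable $X$ with values in $[0,1]$ and mean $p\in(0,1)$. Put $q=1-p$, and
$$
S=X_1+\cdots+X_n,\qquad a=np,\qquad v=npq,
$$
$$
F(x):=\p(S\le x),\qquad G(x):=\p(S\ge x).
$$
Hoeffding's extremal problem asks for the largest value of $G(x)$, given only $n$, $p$ and $x>a$, and for the laws of $X$ that attain it. Any concentration inequality for $S$ in terms of the mean and the range is an upper estimate for this quantity. We solve the problem under the following hypothesis, in which $K$ is a large absolute constant.

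\vspace{1ex}
\noindent{\bf MD}: The real number $x$ satisfies $K\le |x-a|\le v/K$.
\vspace{1ex}

\noindent The name stands for moderate deviation. For fixed $p$ the hypothesis allows deviations of every order from $1$ to $n$, and $p$ may also depend on $n$.

Extremal problems of this type go back to Hoeffding \cite{H55} and Hoeffding and Shrikhande \cite{HS55}. Meester \cite{Meester} solved the problem on $[0,1]$ for $n=2$, and conjectured that for every $n$ the extremal laws have at most three atoms; see also Cs\'oka \cite{Csoka}. For nonnegative summands with no upper bound, see \cite{LMS} and the recent papers \cite{CSW,Fu}. The second of these rests on the proof by Vlassis and Thomas \cite{VT} of Gaffke's conjecture. Gaffke's $p$-value is a binomial tail when the data are zeros and ones, so it is closely related to the case of integer $x$, but we do not use it.

For general $n$, work on bounded summands has concentrated on upper estimates. Talagrand \cite{Talagrand} inserted a missing factor into Hoeffding's inequality \cite{H63}. Bentkus \cite{Bentkus} proved that $G(k)\le e\,\p(\Bin(n,p)\ge k)$ for integers $k$, with log-linear interpolation in between. Following Ghosh and Goldstein \cite{GG}, Arratia and Baxendale \cite{AB} used bounded size bias couplings to prove
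\begin{equation}\label{gamma}
G(x)\le \frac{a^{x-a}\,\Gamma(a+1)}{\Gamma(x+1)},\qquad x\ge a.
\end{equation}
Their bound also holds for infinitely divisible distributions with jumps in $[0,1]$, and they showed that it is logarithmically sharp for that class.

If $x$ is not an integer, the Bernoulli law is wasteful, since the sum must pass $x$ by at least $\ce-x$. There are two simple ways to make $x$ an atom of $S$: lower the atom at $1$, or raise the atom at $0$. For an integer $j$ near $x$, let $\mu_j$ be the law with mean $p$ supported on
$$
\Big\{0,\frac xj\Big\}\ \text{ if } j\ge x,\qquad\qquad \Big\{\frac{x-j}{n-j},1\Big\}\ \text{ if } j\le x .
$$
The gap between the atoms is $d_j$, and the upper atom has mass $\lambda_j/n$, where
\begin{equation}\label{def dj}
d_j=\min\Big(\frac xj,\frac{n-x}{n-j}\Big),\qquad \lambda_j=j-\frac{x-a}{d_j}.
\end{equation}
Under $\mu_j$ we have $S=x$ exactly when $j$ of the summands take the upper value. Hence $G(x)$ equals
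$$
Q_j=Q_j(x):=\p\big(\Bin(n,\lambda_j/n)\ge j\big).
$$

\begin{theorem}\label{thm main}
There is an absolute constant $K$ for which the following holds. Assume {\bf MD}. If $x>a$ then $G(x)\le\max(Q_{\fl},Q_{\ce})$, that is,
\begin{multline}\label{main bound}
G(x)\le\max\bigg\{\p\Big(\Bin\Big(n,1-q\,\frac{n-\fl}{n-x}\Big)\ge\fl\Big),\\
\p\Big(\Bin\Big(n,p\,\frac{\ce}{x}\Big)\ge\ce\Big)\bigg\}.
\end{multline}
Equality holds if and only if $X$ has law $\mu_j$ for some $j\in\{\fl,\ce\}$ that attains the maximum. If $x<a$, the same statements hold for $F(x)$, with $\le$ in place of $\ge$ inside the two binomial probabilities.
\end{theorem}

\begin{remark}\label{rem scaling}{\bf Scaling and reflection.}
For summands with values in $[0,c]$, apply the theorem to $X/c$ and $x/c$. Replacing $X,p,x,j$ by $1-X,\,q,\,n-x,\,n-j$ preserves {\bf MD} and the family $\mu_j$, and exchanges the two tails. So it is enough to prove the theorem for $x>a$.
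\end{remark}

Both laws are needed, and the better one usually corresponds to the integer nearest to $x$.

\begin{theorem}\label{thm switch}
For each $\kappa>0$ there is $K$ with the following property. Suppose that $k>a$ is an integer satisfying {\bf MD}. Then there is a point $x^*$ with $|x^*-k-\frac12|<\kappa$ such that $Q_k(x)>Q_{k+1}(x)$ for $k\le x<x^*$, and $Q_k(x)<Q_{k+1}(x)$ for $x^*<x\le k+1$.
\end{theorem}

As in \cite{AB}, we say that $Y$ is L\'evy$([0,1])$ with mean $a$ if
\begin{equation}\label{levy}
\e e^{iuY}=\exp\Big(a\int_{[0,1]}\frac{e^{iuy}-1}{y}\,\nu(dy)\Big)
\end{equation}
for a probability measure $\nu$, the integrand being $iu$ at $y=0$. Write $N_\lambda$ for a Poisson random variable with mean $\lambda$.

\begin{corollary}\label{cor levy}
There is an absolute constant $K$ such that, if $K\le|x-a|\le a/K$, then among all L\'evy$([0,1])$ random variables $Y$ with mean $a$, the tail probability $\p(Y\ge x)$ for $x>a$, or $\p(Y\le x)$ for $x<a$, is maximized by one of
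$$
(x-\fl)+N_{a-x+\fl}\qquad\text{and}\qquad \frac{x}{\ce}\,N_{a\ce/x}.
$$
\end{corollary}

We have not computed $K$. Neither inequality in {\bf MD} can be dropped, and we do not settle Meester's conjecture outside this range. We also do not treat summands with different laws.

The proof of Theorem \ref{thm main} has two steps. A Fourier argument at integer thresholds shows that any law competing with $\mu_{\fl}$ and $\mu_{\ce}$ has $\e X(1-X)=O(1/n)$. For such a law, $S$ is a binomial variable plus a perturbation of order one. The second step, which is the heart of the matter for non-integer $x$, shows that any randomness in the perturbation loses more through overshoot than it gains through variance. The error terms in this step are proportional to the overshoot itself, and this is why the conclusion is exact.

Sections \ref{sect binomial} and \ref{sect majorant} contain preliminary lemmas. The two steps are carried out in Sections \ref{sect integer} and \ref{sect real}. Theorem \ref{thm switch} and Corollary \ref{cor levy} are proved in Sections \ref{sect switch} and \ref{sect levy}. Section \ref{sect examples} gives examples outside the range {\bf MD}, and Section \ref{sect comparison} compares our result with the earlier bounds.

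\section{Binomial estimates}\label{sect binomial}

In Sections \ref{sect binomial}--\ref{sect switch} we assume {\bf MD} with $K$ large and $x>a$, and we write
$$
\delta=x-a,\qquad \eps=\delta/v .
$$
The letters $C,c_0$ denote positive absolute constants which may change from line to line, and $O(\cdot)$ involves an absolute constant. We write $o(1)$ for a quantity bounded in absolute value by a function of $K$ that tends to $0$ as $K\to\infty$. When a hypothesis contains an $O(1)$, the constants in the conclusion may depend on it. Thus
$$
\eps=o(1),\qquad 1/v=o(\eps),\qquad x=(1+o(1))np,\qquad n-x=(1+o(1))nq .
$$
In particular $\min(x,n-x)\ge(1-o(1))v$. For $j=x+O(1)$ we have $d_j=1-O(1/v)$ and $\lambda_j=a+O(1)$, so $\mu_j$ is well defined. Changing $a$ and $x$ by $O(1)$ preserves {\bf MD}, with $K/2$ in place of $K$, and changes $\eps$ by a factor $1+o(1)$.

For $0<\lambda<n$ put
$$
b_j(\lambda)=\p(\Bin(n,\lambda/n)=j),\quad T_j(\lambda)=\p(\Bin(n,\lambda/n)\ge j),\quad b=b_{\fl}(a).
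$$
Then $Q_j=T_j(\lambda_j)$.

\begin{lemma}\label{lem binomial}
Suppose $j=x+O(1)$ and $\lambda=a+O(1)$. Then
\begin{equation}\label{bin 1}
b_j(\lambda)=(1+o(1))\,b,\qquad T_j'(\lambda)=\frac j\lambda\, b_j(\lambda)=(1+o(1))\,b,
\end{equation}
and for all integers $i\ge0$,
\begin{equation}\label{bin 2}
b_{j-i}(\lambda)\le e^{C\eps i}\,b_j(\lambda),\qquad b_{j+i}(\lambda)\ge(1-C\eps i^2)\,b_j(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The ratio
$$
\frac{b_{m+1}(\lambda)}{b_m(\lambda)}=\frac{n-m}{n-\lambda}\cdot\frac{\lambda}{m+1}
$$
decreases in $m$, and its logarithm is $O(\eps+|m-j|/v)$ for $|m-j|\le v/4$. This gives the first inequality in \eqref{bin 2}, and the second for $i\le v/4$. For $i>v/4$ the right side of the second is negative. Also $\frac{d}{d\lambda}\log b_j(\lambda)=n(j-\lambda)/(\lambda(n-\lambda))=O(\eps)$. Together with the standard formula for $T_j'$, these estimates give \eqref{bin 1}.
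\qed\end{proof}

\section{A band-limited majorant}\label{sect majorant}

The function in the next lemma is due to Graham and Vaaler \cite{GV}, and extends a construction of Beurling. The use of band-limited functions to bound distribution functions goes back to Esseen \cite{Esseen} and Prawitz \cite{Prawitz}. What matters here is that the majorant loses nothing on the integers. We include a proof. Let
$$
h(z)=\frac{z}{1-e^{-z}} .
$$
This function is increasing on $\BR$, is analytic for $|\im z|<2\pi$, and has $h(0)=1$ and $h'(0)=1/2$.

\begin{lemma}\label{lem majorant}
Let $\theta>0$. For $0\le t\le2\pi$ put $z=\theta+it$ and
\begin{equation}\label{ghat}
\hat g(t)=\frac{1+iz/(2\pi)}{1-e^{-z}}-\frac{i\,h(\theta)}{2\pi},\qquad
g(y)=\frac1\pi\,\re\int_0^{2\pi}\hat g(t)e^{ity}\,dt .
\end{equation}
Then $g(y)\ge e^{-\theta y}1(y\ge0)$ for all real $y$, with equality when $y$ is an integer.
\end{lemma}

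\begin{proof}
Expand $1/(1-e^{-z})$ as a geometric series, and use
$$
\frac1\pi\re\!\int_0^{2\pi}\!\Big(1-\frac t{2\pi}\Big)e^{ity}dt=\frac{\sin^2\pi y}{\pi^2y^2},\qquad
\frac1\pi\re\!\int_0^{2\pi}\!\frac{-i}{2\pi}\,e^{ity}dt=\frac{\sin^2\pi y}{\pi^2y}.
$$
This gives $g(y)=\pi^{-2}\sin^2(\pi y)\,B(y)$, where
$$
B(y)=\sum_{m\ge0}e^{-\theta m}\Big(\frac1{(y-m)^2}-\frac{\theta}{y-m}\Big)+\frac{h(\theta)}{y}.
$$
The values at the integers follow. For $y<0$, writing each term as a Laplace transform gives
$$
B(y)=\int_0^\infty e^{ys}\big(h(\theta+s)-h(\theta)\big)\,ds\ge0 .
$$
For $-1<y<0$ we have $\int_\BR e^{yu}h(u)\,du=\sum_{m\in\mathbb Z}(y-m)^{-2}=\pi^2/\sin^2\pi y$, and hence
$$
B(y)-\frac{\pi^2e^{-\theta y}}{\sin^2\pi y}=\frac{h(\theta)}y-\int_0^\infty e^{-ys}h(\theta-s)\,ds .
$$
Both sides are meromorphic for $\re y>-1$, so the identity persists for non-integer $y>0$. There the right side equals $\int_0^\infty e^{-ys}(h(\theta)-h(\theta-s))\,ds\ge0$.
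\qed\end{proof}

Two other forms of \eqref{ghat} will be useful:
\begin{align}
z^2\hat g(t)&=z\,h(z)+\frac{i}{2\pi}\,z^2\big(h(z)-h(\theta)\big),\label{ghat 0}\\
\hat g(2\pi-u)&=\frac i{2\pi}\big(h(\theta-iu)-h(\theta)\big).\label{ghat 2pi}
\end{align}

\section{Integer thresholds and the variance deficit}\label{sect integer}

We measure the distance from $X$ to a Bernoulli variable by the variance deficit
$$
\Delta:=n\,\e X(1-X)=v-\var S .
$$

\begin{proposition}\label{prop deficit}
If $x=k$ is an integer, then
\begin{equation}\label{deficit}
T_k(a)-G(k)\ge c_0\,b\,\min(\eps\Delta,1).
\end{equation}
If also $\Delta=O(1)$, then the right side may be replaced by $(\frac12-o(1))\,\eps\Delta\, b$.
\end{proposition}

The proof takes the next three subsections. We may assume $\Delta>0$.

\subsection{Tilting}

Let $M(z)=\e e^{zX}$ and $M_0(z)=q+pe^z$. Define $\theta>0$ by $pe^\theta/M_0(\theta)=k/n$, and put
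$$
\sigma^2=\frac{k(n-k)}n,\qquad \HH=e^{-\theta k}M_0(\theta)^n .
$$
Here $\HH\le1$ is Hoeffding's bound. A direct calculation and Stirling's formula give
\begin{equation}\label{tilt 1}
\theta=(1+o(1))\eps,\qquad\sigma^2=(1+o(1))v,\qquad b=(1+o(1))\frac{\HH}{\sigma\sqrt{2\pi}} .
\end{equation}
For $0\le y\le1$,
$$
1-y+ye^z-e^{zy}=z^2\int_0^1\min(y,s)\,(1-\max(y,s))\,e^{zs}\,ds,
$$
and the kernel has integral $y(1-y)/2$. Hence there is a random variable $D$ with values in $[0,1]$ such that, for all complex $z$,
\begin{equation}\label{green}
M_0(z)-M(z)=\frac{\Delta}{2n}\,z^2\,\e e^{zD}.
\end{equation}
Let $\tilde X$ have law $e^{\theta y}\p(X\in dy)/M(\theta)$, and let $\tilde S$ be a sum of $n$ independent copies of $\tilde X$. Put $\Lambda=n\log(M_0(\theta)/M(\theta))$ and $s^2=\var\tilde S$. By \eqref{green},
$$
\log M(\theta)=\log M_0(\theta)+\log\Big(1-\frac{\Delta}{2n}\,\theta^2w(\theta)\Big),\qquad w(\theta)=\frac{\e e^{\theta D}}{M_0(\theta)},
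$$
where $w=1+O(\theta)$ and $w',w''=O(1)$. Using this identity and its first two derivatives, we get
\begin{equation}\label{tilt 2}
\Lambda=(\tfrac12+o(1))\theta^2\Delta,\qquad \e\tilde S=k-(1+o(1))\theta\Delta,\qquad s^2=\sigma^2+O(\Delta).
\end{equation}

\subsection{Large deficit}\label{sect large}

We show that there is an absolute constant $A$ such that \eqref{deficit} holds when $\eps\Delta>A$. By the Berry--Esseen theorem \cite{CT}, a sum of independent copies of a $[0,1]$-valued variable, with total variance $\tau^2$, is within Kolmogorov distance $C/\tau$ of the normal law with the same mean and variance. Let $Z$ be a large absolute constant, to be fixed in the first case below.

\vspace{1ex}\noindent\emph{Case 1: $\theta\sigma\ge Z$.}
Let $\Psi(s)=\e[e^{-\theta s\zeta}1(\zeta\ge0)]$, with $\zeta$ standard normal. Then $\Psi(s)$ is decreasing, $s\Psi(s)$ is increasing, and $\Psi(\sigma)\ge c_0/(\theta\sigma)$. We have
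$$
G(k)=\HH e^{-\Lambda}\,\e\big[e^{-\theta(\tilde S-k)}1(\tilde S\ge k)\big].
$$
The function $e^{-\theta y}1(y\ge0)$ has total variation $2$. Since $\e\tilde S\le k$, moving the mean of the approximating normal law up to $k$ increases its density on $[k,\infty)$. Therefore
\begin{equation}\label{BE}
G(k)\le\HH e^{-\Lambda}\min\Big(1,\Psi(s)+\frac Cs\Big),\qquad
T_k(a)=\HH\big(\Psi(\sigma)+O(1/\sigma)\big).
\end{equation}
If $e^{-\Lambda}\le\Psi(\sigma)/2$, then $T_k(a)-G(k)\ge\HH/\sigma$, because $\theta=o(1)$. Otherwise $\Lambda\le\log(C\theta\sigma)$. By \eqref{tilt 2} we have $s^2/\sigma^2\ge1-C\Lambda/(\theta\sigma)^2$, so we can fix $Z$ such that $\sigma/s\le e^{\Lambda/2}$. Since $\Psi(s)\le\max(1,\sigma/s)\Psi(\sigma)$,
$$
\frac{T_k(a)-G(k)}{\HH}\ge(1-e^{-\Lambda/2})\Psi(\sigma)-\frac C\sigma
\ge\frac{c_0\min(\theta\Delta,1/\theta)-C}{\sigma}.
$$
For $A$ and $K$ large this is at least $1/\sigma$, and \eqref{deficit} follows from \eqref{tilt 1}.

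\vspace{1ex}\noindent\emph{Case 2: $\theta\sigma<Z$.}
Now $\delta/\sqrt v\le2Z$, and $T_k(a)\ge\p(\zeta\ge\delta/\sqrt v)-C/\sqrt v\ge c_1$, for an absolute constant $c_1>0$. Let $\tau^2=\var S=v-\Delta$. If $\tau^2\le c_1\delta^2/2$, Chebyshev's inequality gives $T_k(a)-G(k)\ge c_1/2$, which is enough. Otherwise $\delta/\tau=O(1)$, and $\delta/\tau-\delta/\sqrt v\ge\eps\Delta/(2\tau)$. Hence
$$
T_k(a)-G(k)\ge\p\Big(\frac\delta{\sqrt v}\le\zeta\le\frac\delta\tau\Big)-\frac C\tau\ge\frac{c_0\eps\Delta-C}{\tau}.
$$
For $A$ large this is at least $1/\sqrt v\ge c_0b$.

\subsection{Small deficit}

Suppose now that $\eps\Delta=O(1)$. We prove that
\begin{equation}\label{small}
T_k(a)-G(k)\ge(\tfrac12-o(1))\,\eps\Delta\,b,
\end{equation}
which completes the proof of Proposition \ref{prop deficit}. By \eqref{tilt 2}, we have $\Lambda=o(1)$, $\e\tilde S=k+O(1)$ and $s^2=(1+o(1))v$. With $z=\theta+it$, put
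$$
\varphi(t)=\frac{M(z)}{M_0(\theta)}=e^{-\Lambda/n}\,\e e^{it\tilde X},\qquad \psi(t)=\frac{M_0(z)}{M_0(\theta)}=1-\frac kn+\frac kn\,e^{it}.
$$
Lemma \ref{lem majorant} gives $G(k)\le\e[e^{\theta(S-k)}g(S-k)]$, with equality for Bernoulli summands. Hence
\begin{equation}\label{fourier}
T_k(a)-G(k)\ge\frac{\HH}{\pi}\,\re\int_0^{2\pi}\hat g(t)\,e^{-ikt}\big(\psi(t)^n-\varphi(t)^n\big)\,dt .
\end{equation}

Let $W$ take values in $[0,1]$, and let $W'$ be an independent copy. By concavity, $\sin(yt/2)\ge y\sin(t/2)$ for $0\le y\le1$ and $0\le t\le2\pi$. So, for these $t$,
\begin{equation}\label{modulus}
|\e e^{itW}|^2=1-2\,\e\sin^2\frac{t(W-W')}2\le1-4\,\var W\,\sin^2\frac t2,
\end{equation}
with equality if $W$ is Bernoulli. In particular,
\begin{equation}\label{decay}
\max(|\varphi(t)|,|\psi(t)|)^{n-1}\le\exp\big(-v\sin^2(t/2)\big).
\end{equation}
We also use the standard expansion, valid for $|t|\le1$,
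\begin{equation}\label{taylor}
\log\e e^{itW}=it\,\e W-\tfrac12t^2\,\var W+O(|t|^3\,\var W).
\end{equation}
By \eqref{green},
\begin{equation}\label{telescope}
e^{-ikt}(\psi^n-\varphi^n)=\frac{\Delta}{2n}\,z^2\sum_{m=0}^{n-1}\chi_m(t),\qquad
\chi_m=e^{-ikt}\,\frac{\e e^{zD}}{M_0(\theta)}\,\psi^m\varphi^{n-1-m}.
\end{equation}

\vspace{1ex}\noindent\emph{The integral over $[0,\pi]$.}
Up to a positive constant factor $1+o(1)$, $\chi_m$ is the characteristic function of a sum of $n$ independent $[0,1]$-valued variables, minus $k$. This difference has mean $O(1)$ and variance $(1+o(1))v$. By \eqref{decay} and \eqref{taylor}, uniformly in $m$ and $0\le t\le\pi$,
$$
|\chi_m(t)|\le2e^{-c_0vt^2},\qquad|\im\chi_m(t)|\le C(t+vt^3)e^{-c_0vt^2},
$$
and
$$
\int_0^\pi\re\chi_m(t)\,dt=(1+o(1))\frac{\sqrt{\pi/2}}{\sigma}.
$$
By \eqref{ghat 0}, $\re(z^2\hat g)=\theta h(\theta)+O(t\theta^2+t^2)$ and $\im(z^2\hat g)=O(t)$. Therefore
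$$
\re\int_0^\pi z^2\hat g\,\chi_m\,dt=(1+o(1))\frac{\theta\sqrt{\pi/2}}{\sigma}+O\Big(\frac{\theta^2}{\sigma^2}+\frac1{\sigma^3}\Big).
$$
The error term is $o(\theta/\sigma)$, since $\theta\sigma^2=(1+o(1))\delta$. By \eqref{tilt 1} and \eqref{telescope}, the interval $[0,\pi]$ contributes $(\frac12+o(1))\eps\Delta b$ to \eqref{fourier}.

\vspace{1ex}\noindent\emph{The integral over $[\pi,2\pi]$.}
Here a bound on the absolute value would be too weak when $\delta$ is smaller than $\sigma$, so we make a one-sided estimate. Write $t=2\pi-u$. By \eqref{ghat 2pi}, $\hat g(t)=\frac{u}{2\pi}(h'(\theta)+O(u))$, with $h'(\theta)=\frac12+o(1)$. By \eqref{decay} and \eqref{telescope},
$$
|\varphi^n-\psi^n|\le C\Delta e^{-c_0vu^2}.
$$
Suppose $u\le1$, so that $|\psi|\ge1/2$. By \eqref{modulus} and \eqref{tilt 2}, $|\varphi|^2\le|\psi|^2+C\Delta u^2/n$. Hence
$$
|\varphi|^n-|\psi|^n\le C\Delta u^2e^{-c_0vu^2}.
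$$
Write $\hat g\,e^{-ikt}\psi^n=\omega\,|\hat g|\,|\psi|^n$ with $|\omega|=1$. The expansion of $\hat g$, and \eqref{taylor} applied to $\psi(-u)$, give $|\omega-1|\le C(u+vu^3)$. Put $\varphi_*=\varphi^n|\psi|^n/\psi^n$. Then
\begin{align*}
\re\big[\hat g\,e^{-ikt}(\varphi^n-\psi^n)\big]&=|\hat g|\,\re\big[\omega(\varphi_*-|\psi|^n)\big]\\
&\le|\hat g|\,\big(|\varphi|^n-|\psi|^n+|\omega-1|\,|\varphi^n-\psi^n|\big)\\
&\le C\Delta(u^2+vu^4)e^{-c_0vu^2}.
\end{align*}
For $1\le u\le\pi$ the same final bound follows from the bound on $|\varphi^n-\psi^n|$ alone. So the interval $[\pi,2\pi]$ contributes at least $-C\HH\Delta/\sigma^3=-o(\eps\Delta b)$ to \eqref{fourier}. This proves \eqref{small}. \qed

\subsection{Two consequences for real thresholds}

From here on $x$ need not be an integer.

\begin{corollary}\label{cor other j}
If $j=x+O(1)$ and $j\notin\{\fl,\ce\}$, then $Q_j<\max(Q_{\fl},Q_{\ce})$.
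\end{corollary}

\begin{proof}
Let $X$ have law $\mu_j$. Put $k=\ce$ if $j>x$, and $k=\fl$ if $j<x$. Apply to $X$ the increasing affine map that sends the atoms of $\mu_k$ to $0$ and $1$. The result $X'$ has values in $[0,1]$, has mean $\lambda_k/n$, and has an atom in $(0,1)$. The event $S\ge x$ becomes $\sum X_i'\ge k$. So Proposition \ref{prop deficit} gives $Q_j<T_k(\lambda_k)=Q_k$.
\qed\end{proof}

\begin{corollary}\label{cor bounded}
If $G(x)\ge Q_{\fl}$, then $\Delta=O(1)$.
\end{corollary}

\begin{proof}
Let $k=\fl$ and $X'=(k/x)X$. The sum of $n$ copies of $X'$ has mean $a'=ak/x=a+O(1)$ and deficit at least $(k/x)\Delta$. By Proposition \ref{prop deficit},
$$
G(x)\le T_k(a')-c_0\,b\min(\eps\Delta,1).
$$
On the other hand,
$$
a'-\lambda_k=\delta\,(x-k)\Big(\frac1x+\frac1{n-x}\Big)=O(\eps),
$$
so $T_k(a')=Q_k+O(\eps b)$ by \eqref{bin 1}. Hence $\min(\eps\Delta,1)=O(\eps)$, and $\eps=o(1)$ finishes the proof.
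\qed\end{proof}

\section{Real thresholds and overshoot}\label{sect real}

Write $\|y\|$ for the distance from $y$ to the nearest integer. We begin by showing that a sum of small independent terms cannot stay close to the integers unless it is nearly constant.

\begin{lemma}\label{lem mod one}
Let $\xi$ be a finite sum of independent mean zero random variables, each taking values in an interval of length $1/2$. Suppose that $\var\xi=O(1)$ and $|\eta|\le1/2$. Then
$$
\var\xi+\e|\xi|+|\eta|\le C\,\e\|\eta+\xi\| .
$$
\end{lemma}

\begin{proof}
Let $\rho=\e\|\eta+\xi\|$, and let primes denote independent copies, so that $\e\|\xi-\xi'\|\le2\rho$. Each summand $W$ satisfies
$$
|\e e^{2\pi iW}|^2=1-2\,\e\sin^2\pi(W-W')\le1-16\,\var W .
$$
Hence
$$
1-4\pi\rho\le\e\cos2\pi(\xi-\xi')=|\e e^{2\pi i\xi}|^2\le e^{-16\var\xi},
$$
which gives $\var\xi\le C\rho$. Since $|y|\le\|y\|+2y^2$ for all real $y$, we get $\e|\xi|\le\e|\xi-\xi'|\le2\rho+4\var\xi$. Finally $|\eta|=\|\eta\|\le\rho+\e|\xi|$.
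\qed\end{proof}

\subsection{Separating the two clusters}

Assume in this subsection and the next that $\Delta=O(1)$. Let $\lambda=n\,\p(X>1/2)$. Since $|X-1(X>1/2)|\le2X(1-X)$, we have $\lambda=a+O(1)$. Let $L_1,\dots,L_n$ have the law of $X$ given $X\le1/2$, and let $U_1,\dots,U_n$ have the law of $X$ given $X>1/2$, all independent. Put
$$
\alpha=\e L_1,\qquad\beta=\e U_1,\qquad d=\beta-\alpha .
$$
Then
\begin{equation}\label{clusters}
(n-\lambda)\alpha+\lambda(1-\beta)\le2\Delta=O(1),\qquad d=1-O(1/v).
\end{equation}
For $0\le m\le n$ let
$$
S_m=U_1+\cdots+U_m+L_{m+1}+\cdots+L_n .
$$
Conditioning on the number of summands that exceed $1/2$ gives
\begin{equation}\label{levels}
G(x)=\sum_{m=0}^n b_m(\lambda)\,\p(S_m\ge x).
\end{equation}
The increments $S_m-S_{m-1}=U_m-L_m$ lie in $(0,1]$. Also $\e S_m=n\alpha+md$ and $a=n\alpha+\lambda d$.

Let $j$ be an integer nearest to $\lambda+\delta/d$, so that $j=x+O(1)$. Define
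$$
V=S_j-x,\qquad\eta=\e V,\qquad\rho=\e\|V\| .
$$
Then
\begin{equation}\label{lambda}
\lambda=j-\frac{\delta+\eta}{d},\qquad|\eta|\le\frac12 .
\end{equation}
Since $\var L_1\le\alpha/2$ and $\var U_1\le(1-\beta)/2$, \eqref{clusters} gives $\var S_j=O(1)$. So by Lemma \ref{lem mod one},
\begin{equation}\label{rho}
\var S_j+\e|S_j-\e S_j|+|\eta|=O(\rho).
\end{equation}

\subsection{The loss from overshoot}

\begin{proposition}\label{prop overshoot}
If $\Delta=O(1)$, then with $j$ and $\rho$ as above,
$$
G(x)\le Q_j-(1-o(1))\,b\,\rho .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: tail estimates.} Let $\xi$ be a sum of independent mean zero variables bounded by $1/2$ in absolute value, with total variance $\tau^2$. For $r=\pm15$ we have $\e e^{r\xi}\le e^{C\tau^2}$, and so
$$
\e(e^{r\xi}-1-r\xi)\le C\tau^2e^{C\tau^2}.
$$
For $1\le i\le j$,
$$
\var S_{j-i}\le\Big(1+\frac i{n-j}\Big)\var S_j=(1+o(1)\,i)\var S_j,
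$$
and $x-\e S_{j-i}=id-\eta\ge i/3$. We apply Markov's inequality to $e^{r\xi}-1-r\xi$ and to $e^{r\xi}$, and use \eqref{rho}. For $i\ge1$ this gives
\begin{equation}\label{tails}
\p(S_{j-i}\ge x)+\p(V<-i)=O(\rho e^{-3i}),\qquad\p(S_{j-i}\ge x-\tfrac12)=O(e^{-i}),
\end{equation}
where events involving $S_{j-i}$ are taken to be empty for $i>j$.

\vspace{1ex}\noindent\emph{Step 2: counting levels.}
Let $N$ be the number of $i\ge1$ with $S_{j-i}\ge x$. By monotonicity, $N\ge i$ if and only if $S_{j-i}\ge x$. Let $V^-=\max(-V,0)$, so that $\lceil V^-\rceil$ is the number of $i\ge0$ with $V<-i$. Since $S_{j+i}\le S_j+i$, \eqref{levels} gives
$$
G(x)-T_j(\lambda)\le\sum_{i\ge1}b_{j-i}(\lambda)\,\p(S_{j-i}\ge x)-\sum_{i\ge0}b_{j+i}(\lambda)\,\p(V<-i).
$$
By \eqref{bin 2} and \eqref{tails},
\begin{equation}\label{count}
G(x)-T_j(\lambda)\le b_j(\lambda)\big(\e N-\e\lceil V^-\rceil+O(\eps\rho)\big).
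\end{equation}
Put $\gamma_i=1-U_{j-i+1}+L_{j-i+1}\ge0$ and $R=\gamma_1+\cdots+\gamma_N$. We claim that
\begin{equation}\label{pointwise}
N-\lceil V^-\rceil\le V-\|V\|+2R .
\end{equation}
If $V<0$, then $N=0$ and the left side is $\lfloor V\rfloor\le V-\|V\|$. If $V\ge0$, then $0\le S_{j-N}-x=V-N+R$, so
$$
N\le\lfloor V+R\rfloor\le V+R-\|V+R\|\le V-\|V\|+2R .
$$

\vspace{1ex}\noindent\emph{Step 3: $\e R=o(\rho)$.}
We have $\e R=\sum_{i=1}^j\e[\gamma_i1(S_{j-i}\ge x)]$ and $\e\gamma_i=1-d$. The event $S_{j-i}\ge x$ is contained in the event $S_{j-i}-L_{j-i+1}\ge x-\frac12$. The latter is independent of $\gamma_i$, and has probability $O(e^{-i})$ by \eqref{tails}. Splitting $\gamma_i$ into its mean and its centered part, we get
$$
\e R\le C(1-d)\rho+C\big(\e|U_1-\beta|+\e|L_1-\alpha|\big).
$$
The Marcinkiewicz--Zygmund inequality \cite{CT} states, for independent mean zero $W_1,\dots,W_m$, that $\e|\sum W_i|\ge c_0\,\e(\sum W_i^2)^{1/2}$. The right side is at least $c_0m^{-1/2}\sum\e|W_i|$. Apply this separately to the $j$ upper and the $n-j$ lower terms of $S_j$. With Jensen's inequality and \eqref{rho}, we get
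$$
\sqrt j\;\e|U_1-\beta|+\sqrt{n-j}\;\e|L_1-\alpha|\le C\,\e|S_j-\e S_j|=O(\rho).
$$
Hence $\e R=O(\rho/\sqrt v)$. Now \eqref{count}, \eqref{pointwise}, \eqref{bin 1} and $\eta=O(\rho)$ give
\begin{equation}\label{half}
G(x)\le T_j(\lambda)+b\,(\eta-\rho+o(\rho)).
\end{equation}

\vspace{1ex}\noindent\emph{Step 4: comparison with $\mu_j$.}
We have $x+\eta=\e S_j=n\alpha+jd=n\beta-(n-j)d$. Since $\alpha\ge0$ and $\beta\le1$,
\begin{equation}\label{gap}
d\le\min\Big(\frac{x+\eta}j,\frac{n-x-\eta}{n-j}\Big)\le d_j\big(1+O(|\eta|/v)\big).
\end{equation}
So by \eqref{def dj} and \eqref{lambda},
$$
\lambda\le\lambda_j-\frac\eta d+O(\eps|\eta|)=\lambda_j-\eta+o(\rho).
$$
The function $T_j$ is increasing, so \eqref{bin 1} gives $T_j(\lambda)\le Q_j-b\eta+o(b\rho)$. Substituting this in \eqref{half} completes the proof.
\qed\end{proof}

\vspace{2ex}
\noindent{\bf Proof of Theorem \ref{thm main}.}
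By Remark \ref{rem scaling} we may take $x>a$. Let $Q=\max(Q_{\fl},Q_{\ce})$, and suppose that $G(x)\ge Q$. It suffices to show that $X$ has law $\mu_j$ for some $j\in\{\fl,\ce\}$, since then $G(x)=Q_j\le Q$.

By Corollary \ref{cor bounded}, $\Delta=O(1)$. Proposition \ref{prop overshoot} and Corollary \ref{cor other j} now give
$$
Q\le G(x)\le Q_j-(1-o(1))\,b\rho\le Q-(1-o(1))\,b\rho .
$$
For $K$ large this forces $\rho=0$ and $G(x)=Q_j=Q$. In particular $j\in\{\fl,\ce\}$. By \eqref{rho}, $\var S_j=0$ and $\eta=0$. So $X$ takes only the values $\alpha$ and $\beta$, with $n\alpha+jd=x$, and $G(x)=T_j(j-\delta/d)$. Since $T_j$ is strictly increasing, $G(x)=Q_j$ gives $d=d_j$. The equation $n\alpha+jd=x$ then identifies the two values as the atoms of $\mu_j$. \qed

\section{Which of the two laws is extremal}\label{sect switch}

\noindent{\bf Proof of Theorem \ref{thm switch}.}
Let $J(x)=Q_k(x)-Q_{k+1}(x)$ for $k\le x\le k+1$. On this interval $\eps$ and $b$ vary only by a factor $1+o(1)$. At $x=k$ the law $\mu_k$ is Bernoulli, while $\mu_{k+1}$ has deficit $np/(k+1)=1+o(1)$. At $x=k+1$ the law $\mu_{k+1}$ is Bernoulli, while $\mu_k$ has deficit $nq/(n-k)=1+o(1)$. So Proposition \ref{prop deficit} gives
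\begin{equation}\label{ends}
J(k)\ge(\tfrac12-o(1))\,\eps b,\qquad J(k+1)\le-(\tfrac12-o(1))\,\eps b .
\end{equation}
Next, by \eqref{def dj},
$$
\frac{d\lambda_k}{dx}=-\frac1{d_k}\Big(1+\frac\delta{n-x}\Big),\qquad
\frac{d\lambda_{k+1}}{dx}=-\frac1{d_{k+1}}\Big(1-\frac\delta x\Big),
$$
where $d_k$ and $d_{k+1}$ are $1+o(\eps)$. Write $y_j=j-\lambda_j=\delta+O(\eps)$. Stirling's formula gives
$$
T_j'(\lambda_j)=\frac{1+O(1/v)}{1-y_j/j}\Big(\frac n{2\pi j(n-j)}\Big)^{1/2}e^{-I(j,y_j)},
$$
with
$$
I(j,y)=-j\log\Big(1-\frac yj\Big)-(n-j)\log\Big(1+\frac y{n-j}\Big).
$$
In our range $\partial I/\partial j=O(\eps^2)$ and $\partial I/\partial y=O(\eps)$. Hence $T_{k+1}'(\lambda_{k+1})=(1+o(\eps))T_k'(\lambda_k)$, and
$$
J'(x)=-T_k'(\lambda_k)\Big(\frac\delta{n-x}+\frac\delta x+o(\eps)\Big)=-(1+o(1))\,\eps b .
$$
So $J$ is strictly decreasing. Together with \eqref{ends}, this gives $J(x)=(k+\frac12-x+o(1))\,\eps b$, and the theorem follows. \qed

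\section{Infinitely divisible distributions with jumps in $[0,1]$}\label{sect levy}

\noindent{\bf Proof of Corollary \ref{cor levy}.}
Take $K$ to be twice the constant of Theorem \ref{thm main}, and let $Y$ satisfy \eqref{levy}. For large $n$, let $X^{(n)}$ have mass $a\,\nu(dy)/(ny)$ on $(n^{-1/2},1]$; the total of this mass is at most $an^{-1/2}$. Put the remaining mass at the point $y_n=O_a(1/n)$ that makes $\e X^{(n)}=a/n$. Then $n(\e e^{iuX^{(n)}}-1)$ converges to the exponent in \eqref{levy}. So the sum $S^{(n)}$ of $n$ independent copies of $X^{(n)}$ converges in distribution to $Y$.

Suppose $x>a$. As $n\to\infty$ we have $v\to a$, and $Q_j(x)$ converges to
$$
Q_j^\infty(x)=\p(N_\lambda\ge j),\qquad\lambda=j-\frac{x-a}{\min(1,x/j)},
$$
which is continuous in $x$. For $x'$ slightly less than $x$, Theorem \ref{thm main} gives
$$
\p(Y\ge x)\le\p(Y>x')\le\liminf_{n\to\infty}\p(S^{(n)}\ge x')\le\max\big(Q^\infty_{\lfloor x'\rfloor}(x'),Q^\infty_{\lceil x'\rceil}(x')\big).
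$$
Let $x'$ increase to $x$. If $x$ is an integer the term $Q^\infty_{x-1}(x)$ appears, but it is at most $Q_x^\infty(x)$, by Theorem \ref{thm main} applied to $\mu_{x-1}$. So $\p(Y\ge x)\le\max(Q^\infty_{\fl}(x),Q^\infty_{\ce}(x))$. These two numbers are the tail probabilities of the two variables in the statement, each of which is L\'evy$([0,1])$ with mean $a$. For $x<a$ the argument is the same, with $x'$ decreasing to $x$. \qed

\section{Examples outside the range}\label{sect examples}

In both examples $p=1/2$ and $n\to\infty$.

\begin{example}
The lower bound on $|x-a|$ is needed. Let $x=a+1/10$, and let $X$ take the values $0$ and $x/n$. Then $G(x)=(a/x)^n\to e^{-1/5}$, whereas the right side of \eqref{main bound} tends to $1/2$.
\end{example}

\begin{example}
The upper bound on $|x-a|$ is needed. Let $x=n-9/10$. The two terms in \eqref{main bound} are $Q_{n-1}\le n(4/9)^{n-1}$ and $Q_n\sim e^{9/10}2^{-n}$. Now let $X$ equal $1$ with probability $(1-1/n)/2$, equal $1/10$ with probability $5/n$, and equal $0$ otherwise. Then $\e X=1/2$. The event that one summand is $1/10$ and all the others are $1$ gives
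$$
G(x)\ge5\Big(\frac{1-1/n}2\Big)^{n-1}\ge\frac{10}e\,2^{-n}.
$$
Since $10/e>e^{9/10}$, this three-point law violates \eqref{main bound} for large $n$.
\end{example}

\section{Comparison of the bounds}\label{sect comparison}

\subsection{Earlier upper estimates}
Assume {\bf MD} with $x>a$, and write $G^*(x)$ for the right side of \eqref{main bound}. It lies between $T_{\ce}(a)$ and $T_{\fl}(a)$. By \eqref{tilt 1} and the second formula in \eqref{BE}, which holds for all values of $\theta\sigma$, these two tails have ratio $1+o(1)$ and are of order $\HH/(1+\delta/\sqrt v)$.

So Hoeffding's bound exceeds $G^*(x)$ by a factor of order $1+\delta/\sqrt v$, in agreement with \cite{Talagrand}, and the bound of Bentkus exceeds it by the factor $e+o(1)$. In the range of Corollary \ref{cor levy}, Stirling's formula shows that the Gamma function bound \eqref{gamma} is $(1+o(1))(a/x)^xe^{x-a}$. It therefore exceeds the exact maximum over L\'evy$([0,1])$ by a factor of order $1+\delta/\sqrt a$.

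\subsection{Tests based on the sample mean}
Every law on $[0,1]$ with mean at most $p$ is stochastically dominated by one with mean $p$. So in the range {\bf MD}, $G^*(x)$ is the exact size of the test of $\e X\le p$ that rejects when $S\ge x$. Calibrating this test on Bernoulli data is correct only for integer $x$. Indeed $\lambda_{\ce}-a=(1+o(1))(\ce-x)$, so by \eqref{bin 1} the law $\mu_{\ce}$ exceeds the Bernoulli tail by $(1+o(1))(\ce-x)\,b$.

\end{document}
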